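# The cost of cult-elimination in the flower calculus is exponential

Claude

*Autonomous unpublished manuscript*

**Abstract.** Donato proved that the analytic, invertible ("natural") rules of his flower calculus are complete for intuitionistic first-order logic, so that the remaining ("cultural") rules can be eliminated. His proof gives no bound, and the route through Gentzen's cut elimination is non-elementary. We show that the cultural rules can be eliminated from every proof in time 2^{poly(n)}. We prove an unconditional lower bound of the same form, and give simple syntactic conditions on the goal under which polynomial time suffices.

## 1. Introduction

The flower calculus [7] is a deep inference system for intuitionistic first-order logic, derived from Peirce's existential graphs.

**Previous results.** Donato's main theorem [7] says that every Kripke-valid goal has a natural proof. Hence the cultural rules are admissible, which he calls *cult-elimination*. The argument is semantic and does not bound the natural proof.

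One can also translate a proof into the sequent calculus, eliminate cuts, and simulate the cut-free proof with flowers, as in the Coq development reported in [7]. This costs a tower of exponentials, and by Statman [17] and Orevkov [16] that route cannot be made elementary. Later work [8] sketches detour elimination for a propositional fragment. I know of no earlier elementary bound for cult-elimination.

In classical propositional deep inference, cut elimination is known to be at most quasipolynomial [12, 5]. In classical first-order logic, cut-free systems with quantifier shifts give non-elementary speed-ups on particular families of formulas [2, 3].

**New results.** Write ⌊G⌋ for the formula expressed by a bouquet G, and NJ for intuitionistic first-order natural deduction.

**Theorem 1.** There is an algorithm that takes a proof of size n of any bouquet G in the full flower calculus, or an NJ proof of size n of ⌊G⌋, and outputs a natural proof of G in time 2^{poly(n)}.

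**Theorem 2.** There are bouquets G_N with proofs of size poly(N) in the full calculus, all of whose natural proofs have size 2^{Ω(N^{1/8})}.

The worst-case cost of cult-elimination is therefore 2^{n^{Θ(1)}}. We do not determine the exponent of n.

Call G *rich* if it contains a flower with no petals, contains a petal with a binder, and each of its predicate symbols has an occurrence whose arguments are pairwise distinct bound variables.

**Theorem 3.** For rich G, the conversion in Theorem 1 can be done in polynomial time.

Together with the completeness of NJ, Theorem 1 implies Donato's theorem, and its proof does not use Gentzen's cut elimination. Applied to Orevkov's function-free formulas [16; 18, §6.11], it also shows that natural proofs cannot be translated into cut-free sequent proofs with elementary overhead.

**Method.** The natural rules conceal a cut rule for those formulas that can be assembled from pieces of the goal (§3). This resembles cut-simulation in higher-order logic [4]. We cannot assume that every cut formula can be assembled. So we normalise the language of the proof (§4), and then find out which universal formulas can be assembled by repeatedly revising a guess (§5). The revision is organised as in Ackermann's ε-substitution method [1].

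## 2. The calculus

A *flower* is an atom p(t₁,…,t_k), where the tᵢ are variables, or an expression (x·Φ ▷ Δ). A *bouquet* Φ is a finite multiset of flowers. A *garden* x·Φ consists of a finite set x of binders and a bouquet. In (x·Φ ▷ Δ), the garden x·Φ is the *pistil*, and Δ = y₁·Ψ₁; …; y_k·Ψ_k is a multiset of gardens, the *petals*. Bouquets are read as conjunctions, and

⌊(x·Φ ▷ Δ)⌋ = ∀x(⌊Φ⌋ ⊃ ⋁ᵢ ∃yᵢ ⌊Ψᵢ⌋).

Bound variables are renamed apart whenever necessary. We omit empty sets of binders and write ε for the empty garden. Thus (Φ ▷ Ψ) has exactly one petal, even if Ψ is empty.

A flower is *available* at a place if it lies in the same garden, in an enclosing garden, or in the pistil attached to an enclosing petal, and does not itself contain the place. The *natural rules*, read from goal to premise, apply at every place:

- **copy, erase** (poll↑, poll↓): insert or delete copies of available flowers.
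- **epis:** Φ → (▷ Φ), for any bouquet Φ, possibly empty.
- **epet:** (γ ▷ ε; Δ) → ∅.
- **srep:** (x·Φ, (▷ γ₁;…;γ_k) ▷ Δ) → (x·Φ ▷ (γ₁ ▷ Δ), …, (γ_k ▷ Δ)).
- **ipis:** (x,y·Φ ▷ Δ) → (x·σΦ ▷ σΔ), (x,y·Φ ▷ Δ).
- **ipet:** (γ ▷ x,y·Φ; Δ) → (γ ▷ x·σΦ; x,y·Φ; Δ).

Here σ substitutes variables for y.

A place is positive if it lies inside an even number of pistils, and negative otherwise. The *cultural rules* are as follows.

- At a positive place: insert any bouquet (**grow**), delete petals, or replace (x·σΦ ▷ σΔ) by (x,y·Φ ▷ Δ).
- At a negative place: delete flowers, add petals, or replace a petal x·σΦ by x,y·Φ.

A *proof* of G is a derivation from G to ∅, with its rule instances indicated. Size means the total number of symbols.

We abbreviate

WΦ = (▷ Φ),  ∀zΦ = (z·∅ ▷ Φ),  ⟨Φ⟩ = (Φ ▷ ε),  β = (z·∅ ▷ ε).

We write **0** for the flower with an empty pistil and no petals. A flower is *trivial* if it has an empty petal, or is obtained from such a flower by prefixing W's and ∀'s. Trivial flowers can be deleted by epet steps.

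### Derived rules

Write Φ ⇝_Γ Ψ for a natural derivation in which the flowers of the set Γ count as available everywhere. Such a derivation can be replayed at any place, of either polarity, where Γ is available. It remains a derivation under substitution for free variables. Put

- Γ ⊢ Φ (Γ *erases* Φ) if Φ ⇝_Γ ∅;
- Γ ⊩ Φ (Γ *generates* Φ) if ∅ ⇝_Γ Φ.

Since Ψ ⇝_Φ (Φ ▷ Ψ) by epis and copy, a natural proof of (Φ ▷ Ψ) gives Φ ⊢ Ψ. So Theorem 1 also covers the hypothetical form of Donato's theorem.

**Lemma 1.** Below, displayed binders are fresh for Γ and Θ.

(a) Γ erases and generates each of its members. Both relations are closed under juxtaposition and W. If β ∈ Γ and Γ ⊩ Φ, then Γ ⊩ ∀zΦ.

(b) If Γ ⊩ Θ and Γ,Θ ⊢ Ψ, then Γ ⊢ Ψ. In particular, Γ ⊩ Θ implies Γ ⊢ Θ.

(c) If (x,y·Φ ▷ Δ) ∈ Γ and σ substitutes for y, then Γ ⊩ (x·σΦ ▷ σΔ).

(d) *Right rules.* We have Γ ⊢ (x·Φ ▷ Δ) if Γ,Φ ⊢ τΨ for some petal y·Ψ of Δ and some substitution τ for y. The same conclusion holds if Γ,Φ ⊢ (▷ Δ).

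(e) *Left rule.* Let (x·Φ ▷ y₁·Ψ₁;…;y_k·Ψ_k) ∈ Γ, and let σ substitute for x. If Γ ⊢ σΦ and Γ,σΨᵢ ⊢ Θ for all i, then Γ ⊢ Θ.

(f) If ∀y₁…∀y_kΦ ∈ Γ and σ substitutes for the yᵢ, then Γ ⊩ W^k σΦ.

(g) *Dropping.* (x·Φ,Ψ ▷ ε) ⇝_Γ (x·Ψ ▷ ε).

(h) If Θ is trivial, Γ,G ⊩ Θ and Γ,Θ ⊢ G, then Γ ⊢ G.

*Proof.* (a) Use copy, erase, epis and epet. For the last claim, copy β and generate Φ in its petal.

(b) Ψ ⇝ (▷ Ψ) ⇝ (Θ ▷ Ψ) ⇝ (Θ ▷ ε) ⇝ ∅.

(c) Copy the flower, apply ipis, and erase the retained copy.

(d) In the first case, apply ipet if y is nonempty, erase τΨ, and apply epet. In the second case, epis on the empty bouquet followed by srep gives

(x·Φ ▷ Δ) → (x·Φ, (▷ ε) ▷ Δ) → (x·Φ ▷ (▷ Δ)).  (1)

Now erase (▷ Δ) and apply epet.

(e) Rewrite Θ to (▷ Θ). Generate the σ-instance in the pistil by (c), and erase σΦ from it. Then srep gives

W((y₁·σΨ₁ ▷ Θ), …, (y_k·σΨ_k ▷ Θ)),

which is erased by (d) and (a).

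(f) Copy the flower and apply ipis k times, from the outside in. Each retained copy is erased by at most k uses of (e).

(g) By epis, srep and epet,

(x·Φ,Ψ ▷ ε) → (x·WΦ,Ψ ▷ ε) → (x·Ψ ▷ ⟨Φ⟩) → (x·Ψ ▷ ε).

(h) G ⇝ G,Θ ⇝ Θ ⇝ ∅. ∎

The next lemma is the source of the hidden cut. It builds Θ using an assumption Ξ, which need not be true, and then discards the assumption.

**Lemma 2.** If Γ,Ξ ⊩ Θ and Γ ⊢ Θ, then ⟨Ξ⟩ ⇝_Γ WΘ.

*Proof.* We have

⟨Ξ⟩ ⇝ ⟨Ξ,Θ⟩ ⇝ ⟨Θ⟩ ⇝ (Θ ▷ Θ) ⇝ (▷ Θ).

The four stages generate Θ, drop Ξ, copy Θ into the petal, and erase Θ from the pistil. ∎

**Cost.** Each construction in Lemmas 1 and 2 uses each premise derivation *once*. The extra steps and the surrounding context are polynomial in the displayed bouquets. So a tree of t such constructions on bouquets of size at most s yields a derivation of size poly(t,s), computable within that time.

### Translations to and from NJ

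We present NJ by trees of sequents Γ ⇒ A, with variables as the only terms. Encode a formula A as a bouquet A♭ as follows:

- atoms are unchanged, ⊤♭ = ∅, and ⊥♭ = **0**;
- (A∧B)♭ = A♭,B♭, (A∨B)♭ = (▷ A♭; B♭), and (A⊃B)♭ = (A♭ ▷ B♭);
- (∀zA)♭ = ∀zA♭ and (∃zA)♭ = (▷ z·A♭).

**Lemma 3.** The following conversions take polynomial time.

(a) A flower proof of G yields an NJ proof of ⌊G⌋. It is quantifier-free if the flower proof has no binders.

(b) An NJ proof of A yields a proof of A♭ in the full calculus.

*Proof.* (a) Suppose a step replaces Φ by Ψ at a place where Γ is available. There is a polynomial-size derivation of ⌊Γ⌋,⌊Ψ⌋ ⇒ ⌊Φ⌋ if the place is positive, and of ⌊Γ⌋,⌊Φ⌋ ⇒ ⌊Ψ⌋ if it is negative. Indeed, srep expresses currying and the distribution of ∨ and ∃ out of an antecedent. The other rules express use of a hypothesis, weakening, unit laws, ∨-introduction and instantiation.

Propagate this derivation outwards by monotonicity of the connectives and quantifiers, reversing direction at pistils. Discharge each available flower on leaving its scope. Each level uses the previous derivation once. Finally, compose the steps.

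(b) By induction, each sequent Γ ⇒ A gives a derivation erasing A♭ at any positive place where Γ♭ is available. Introductions use Lemma 1(a,d). An elimination is a cut on its major premise followed by Lemma 1(a) or (e). These constructions run their premise derivations at positive places. A cut on Θ is simulated by growing Θ beside the goal, erasing the goal, and then erasing Θ. ∎

## 3. Extracting a cut rule from the goal

Fix a bouquet G. Let C consist of its free variables and one further variable c. We treat the members of C as constants: they are never bound, used as eigenvariables, or substituted for. Other free variables are *parameters*, and pv(·) denotes the set of parameters. A *renaming* is a permutation of the variables that fixes C pointwise.

The *patterns* are the flowers occurring in G at any depth, together with (▷ Δ) for each flower (x·Φ ▷ Δ) occurring in G. A flower is *legal* if it is a substitution instance of a pattern. For a finite set Y of parameters, let U(Y) be the set of legal flowers whose parameters lie in Y. Each legal flower has size O(|G|), and

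|U(Y)| ≤ 2|G|(|Y|+|C|)^{|G|}.

**Lemma 4.** Let 𝒰 be a finite set of legal flowers, let Θ be trivial, and suppose 𝒰 ⊩ Θ. Then G ⊩ W^jΘ for j = 4|G||𝒰|, with polynomial overhead. If G has a binder, then G ⊩ W^jβ for some j = O(|G|), by a derivation of polynomial size.

*Proof.* Define two kinds of *children*.

1. The children of φ = (x·Φ ▷ Δ) include the members of σΦ and the flower (▷ σΔ), for any substitution σ for x.
2. The children of φ = (▷ Δ) also include the members of τΨ, for any petal y·Ψ and any substitution τ for y.

Children of legal flowers are legal. Every legal flower is reached from a member of G in at most 2|G| child steps.

We claim that for each child ψ of φ there is a bouquet Ξ with

φ ⊩ W⟨Ξ⟩ and φ,Ξ ⊩ ψ.  (2)

For the first kind, take Ξ = σΦ. Then φ,Ξ generates the members of Ξ. It also generates (▷ σΔ), by Lemma 1(c) and erasure of the pistil. From φ alone, generate (Ξ ▷ σΔ) and rewrite it to (Ξ ▷ (▷ σΔ)) by (1). The content of the petal is erased by Lemma 1(b), leaving ⟨Ξ⟩. Apply epis.

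For the second kind, take Ξ = τΨ. From φ generate ⟨φ⟩ by epis and copy. Then srep gives W((δ₁ ▷ ε),…,(δ_k ▷ ε)), where the δᵢ are the petals of φ. Obtain ⟨τΨ⟩ by ipis and delete the other flowers by epet. This proves (2).

Now suppose Γ,ψ ⊩ Θ with Θ trivial. By (2), under Γ,φ we can generate W⟨Ξ⟩ and extend it to W⟨Ξ,ψ⟩. Lemma 2 rewrites this to WWΘ, which is again trivial. Thus a hypothesis can be replaced by its parent at the cost of two W's. Repeat until each member of 𝒰 has been replaced by a member of G, and pad with epis.

Finally, suppose G has a binder z. Run the appropriate construction for (2) on the pattern carrying z, leaving z uninstantiated. This gives φ ⊩ W(z·Ξ ▷ ε) for a legal φ. Dropping Ξ gives φ ⊩ Wβ, and the first statement applies. ∎

Assume that G has a binder. Fix m ≥ 1 and a set Z = {z₁,…,z_m} of parameters, and put

K = 4|G||U(Z)|,  ω = ∀z₁…∀z_m W^K⟨U(Z)⟩,  S = {β, ω},  ■ = W^{2m+K+1}.

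**Lemma 5.** The following hold, with overhead polynomial in 2^{poly(|G|,m)} and the displayed bouquets. Each premise derivation is used once.

(a) If S ⊢ G, then G has a natural proof.

(b) If |Y| ≤ m, then S ⊩ W^{m+K}⟨U(Y)⟩.

(c) *Cut.* Suppose Γ ⊇ S, |Y| ≤ m, Γ,U(Y) ⊩ Θ and Γ ⊢ Θ. Then Γ ⊩ ■Θ. Consequently, Γ,Θ ⊢ Ψ implies Γ ⊢ Ψ.

*Proof.* (a) Since U(Z) ⊩ ⟨U(Z)⟩, Lemmas 4 and 1(a) give β,G ⊩ ω. Lemma 1(h) gives β ⊢ G. Choose j with G ⊩ W^jβ. Left rules give W^jβ ⊢ G, and Lemma 1(h) gives ∅ ⊢ G.

(b) Apply Lemma 1(f) to ω, with a substitution that maps Z into Y∪{c} and covers Y. It maps U(Z) onto U(Y). Erase duplicates.

(c) Generate W^{m+K}⟨U(Y)⟩, apply Lemma 2 inside it, and pad with epis. For the consequence, left rules give Γ,■Θ ⊢ Ψ, and Lemma 1(b) applies. ∎

## 4. Preparing the input proof

By Lemma 3(a), it suffices to prove Theorem 1 for an NJ proof π of ⌊G⌋ of size n.

We may assume that G has a binder. Otherwise, apply the theorem to G,β. In any natural proof of that bouquet, no atom contains a bound variable and no petal has a binder. Deleting all binders turns ipis into copy and preserves the other steps. This gives a natural proof of G,(▷ ε), which G reaches by epis.

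We use an auxiliary natural deduction system M. Let 𝒜 consist of the patterns and one atom p(u₁,…,u_k), with distinct parameters, for each predicate p in π. The atoms of M are the expressions [φ], where φ is an instance of a member of 𝒜. They have depth 0. Formulas are built with finite conjunction (including ⊤), ⊃ and ∀. Write [Φ] for the conjunction of the [φ] with φ ∈ Φ.

M has the assumption rule and the usual introduction and elimination rules. For each legal φ = (x·Φ ▷ Δ), where Δ = y₁·Ψ₁;…;y_k·Ψ_k, it also has the following rules.

- **F1.** From Γ,[Φ] ⇒ [(▷ Δ)], with x fresh, infer Γ ⇒ [φ].
- **F2.** If φ = (▷ Δ), from Γ ⇒ [τΨᵢ] infer Γ ⇒ [φ].
- **F3.** From Γ ⇒ [φ], Γ ⇒ [σΦ], and Γ,[σΨᵢ] ⇒ [χ] for all i, with the yᵢ fresh, infer Γ ⇒ [χ].

Here σ substitutes for x, τ substitutes for yᵢ, and [χ] is any atom. Weakening and substitution preserve the height of derivations.

Call a derivation *slim* if all the following are bounded by poly(n): its height, the number of premises of an inference, the numbers of formulas and free variables in a sequent, the depth of a formula, and the arity of a conjunction. A slim derivation has size 2^{poly(n)}. The constructions in the next two lemmas run within that time.

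**Lemma 6.** M has a slim derivation of ⇒ [G].

*Proof.* We use the Russell–Prawitz translation restricted to atomic conclusions (compare [9, 14]). Put

Or(y₁.A₁,…,y_k.A_k) = ⋀_{α∈𝒜} ∀u_α ((⋀ᵢ ∀yᵢ(Aᵢ ⊃ [α])) ⊃ [α]),

where u_α lists the parameters of α, renamed to be fresh. Define A° by

p(t)° = [p(t)],  ⊥° = Or(),  (A∨B)° = Or(A°,B°),  (∃yA)° = Or(y.A°),

and let ° commute with ⊤, ∧, ⊃ and ∀. This multiplies depth by O(n).

The introduction rules for Or are derivable with additional height O(n). So is its elimination rule with an atomic conclusion, because every atom is an instance of some [α].

This elimination rule, and likewise F3, extends to any conclusion D. Decompose D by introduction rules until atoms are reached, and apply the corresponding eliminations to D in the minor premises. This adds O(depth D) to the height. Translating π rule by rule therefore gives a slim derivation of ⇒ ⌊G⌋°.

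Next we derive ⌊φ⌋° ⇒ [φ] and [φ] ⇒ ⌊φ⌋° for each flower φ occurring in G, by simultaneous induction. Atoms are immediate. Let φ = (x·Φ ▷ Δ) and E = ⋁ᵢ∃yᵢ⌊Ψᵢ⌋.

For the first sequent, use F1 and assume [Φ]. Induction gives ⌊Φ⌋°, hence E°. Eliminate E° with conclusion [(▷ Δ)]. In case i, induction gives [Ψᵢ], and F2 applies.

For the second sequent, assume ⌊Φ⌋°, which gives [Φ] by induction. Apply the extended F3 with conclusion E°. In case i, induction gives ⌊Ψᵢ⌋°, and introductions give E°.

Each level adds polynomial height. Composing with the derivation of ⌊G⌋° proves the lemma. ∎

Call an inference from ∀zA to A[t/z] *generic* if t ∉ C ∪ pv(∀zA). In that case A[t/z] is a renaming of A.

**Lemma 7.** M has a slim derivation 𝒟 of ⇒ [G] in which all atoms are legal and all ∀-eliminations are generic.

*Proof.* Let [φ]^e be [φ] if φ is legal, and ⊤ otherwise. Let the expansion A ↦ A^e commute with conjunction and implication. With z fresh, put

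(∀zA)^e = ∀z A^e ∧ ⋀_{t ∈ C ∪ pv(∀zA)} (A[t/z])^e,

read as a single finite conjunction. Expansion commutes with renamings, adds no parameters, and at most doubles depth.

By induction on height, we transform a derivation of Γ ⇒ A into one of Γ^e ⇒ A^e.

- For ∀-introduction with premise Γ ⇒ A, substitution gives derivations of the same height of Γ ⇒ A[t/z], for all t ∈ C ∪ pv(∀zA). Apply the induction hypothesis to these and to the premise. Then introduce ∀ and the conjunction.
- For a non-generic ∀-elimination, select the conjunct indexed by t.
- For a generic one, select the first conjunct and instantiate it. The inference is still generic, and A^e[t/z] = (A[t/z])^e because expansion commutes with renamings.
- For F3 with χ illegal, the conclusion becomes ⊤.
- All other inferences are preserved, since children of legal flowers are legal.

Height at most doubles. Each new conjunction or inference has at most one more component than there are constants and parameters at that point. The result is therefore slim. Finally, [G]^e = [G]. ∎

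## 5. Proof of Theorem 1

Let 𝓕 be the set of subformulas of formulas in 𝒟, closed under renaming. Here the immediate subformula of ∀zA is A with z a fresh parameter. Choose m, r ≤ poly(n) so that all formulas in 𝓕 and all sequents in 𝒟 have at most m parameters, and all formulas in 𝓕 have depth at most r. Use this m in Lemma 5. The number s of renaming classes in 𝓕 is at most 2^{poly(n)}.

A *table* T is a set of renaming classes of universal formulas in 𝓕. It records the universal formulas that we currently know how to generate. For A ∈ 𝓕 we define a bouquet A^T, which may be undefined.

- [φ]^T = φ.
- (⋀Aᵢ)^T is the juxtaposition of the Aᵢ^T if all are defined, and is undefined otherwise.
- If A^T is undefined, then (A⊃B)^T = ∅. If A^T is defined, then (A⊃B)^T is (A^T ▷ B^T) when B^T is defined, and is undefined otherwise.
- (∀zA)^T = ■∀z■A^T if the class of ∀zA is in T and A^T is defined. Otherwise it is undefined.

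This translation commutes with renamings and adds no parameters. Its values have size 2^{poly(n)}. Also, A^T depends only on the classes in T of depth at most that of A.

For ∀zA ∈ 𝓕 with A^T defined and Y = pv(∀zA) = {y₁,…,y_k}, put

L_T(∀zA) = ∀y₁…∀y_k W^{m+K}(U(Y) ▷ ∀z■A^T).

A set Λ ⊇ S of flowers without parameters *supports* T if each class in T has a representative ∀zA such that A^T is defined and L_T(∀zA) ∈ Λ.

Below, *cheaply* means by a derivation of size 2^{poly(n)}, with a bound independent of T and Λ.

**Lemma 8.** Suppose Λ supports T, A ∈ 𝓕, A^T is defined, and pv(A) ⊆ Y. Then Λ,U(Y) ⊩ A^T cheaply.

*Proof.* Use induction on A. Atoms belong to U(Y), and conjunctions are juxtapositions. For an implication with nonempty translation, create (▷ ε) by epis and generate its two sides in place.

For ∀zB, apply Lemma 1(f) to the supporting flower in Λ. This generates

W^{k+m+K}(U(Y′) ▷ ∀z■B^T),

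where Y′ = pv(∀zB) ⊆ Y and k = |Y′| ≤ m. Erase U(Y′) and pad with epis to obtain ■∀z■B^T. ∎

By Lemma 5(c), we may therefore cut on any defined A^T whenever Λ is among the hypotheses.

**Lemma 9.** If Λ supports T, then we can cheaply obtain one of the following:

(i) Λ ⊢ G;

(ii) Λ,U(Y) ⊢ A^T, for some ∀zA ∈ 𝓕 whose class is not in T, where A^T is defined and Y = pv(∀zA).

*Proof.* Call a sequent Γ ⇒ A of 𝒟 *live* if every member of Γ has a defined translation. We proceed from the leaves. Unless we find (ii) and stop, we show for each live sequent that

A^T is defined and Λ,Γ^T ⊢ A^T.

*Assumptions and conjunction introductions.* Use Lemma 1(a).

*Introduction of A⊃B.* If A^T is undefined, the translation is ∅. Otherwise the premise is live, and the right rule applies.

*Conjunction elimination.* All conjuncts have defined translations. Cut on the premise.

*Elimination of A⊃B.* The premises show that A^T and (A⊃B)^T are defined, so B^T is defined. Cut on (A^T ▷ B^T) and use the left rule.

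*Elimination of ∀zA.* The inference is generic, so (A[t/z])^T = A^T[t/z], which is defined. Cut on ■∀z■A^T and use left rules.

*F1, F2 and F3.* All premises are live. F1 and F2 become the right rules. F3 becomes a cut on φ followed by the left rule.

*Introduction of ∀zA.* The premise is live, so A^T is defined and Λ,Γ^T ⊢ A^T. If the class of ∀zA is in T, use right rules.

Otherwise, let V be the set of parameters of the conclusion sequent. Then z ∉ V and Y = pv(∀zA) ⊆ V. Lemma 8 gives Λ,U(V) ⊩ Γ^T, so Lemma 1(b) gives Λ,U(V) ⊢ A^T. Substitute c for every variable of V∖Y. This fixes Λ and A^T, and maps U(V) into U(Y). We have obtained (ii).

The root is live, and [G]^T = G. So if (ii) is never found, we obtain (i). Each case uses each premise derivation at most once and adds 2^{poly(n)} constructions. This gives the size bound. ∎

**The algorithm.** Start with T = ∅ and Λ = S. Apply Lemma 9 repeatedly, stopping at outcome (i).

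Suppose outcome (ii) occurs for ∀zA, and let L = L_T(∀zA). We claim that Λ ⊩ L cheaply. Nest copies of β to form the prefix ∀y₁…∀y_k. Inside it, generate W^{m+K}⟨U(Y)⟩ by Lemma 5(b). Copy β into the empty petal of ⟨U(Y)⟩, and name its binder z. In the petal of this copy, Λ and U(Y) are available. We have

- Λ,U(Y∪{z}) ⊩ A^T, by Lemma 8;
- Λ,U(Y) ⊢ A^T, by (ii).

Lemma 5(c) therefore generates ■A^T there, which completes L.

Let d be the depth of ∀zA. Add L to Λ. Form T′ from T by adding the class of ∀zA and deleting all classes of depth greater than d. If ∀zB represents a class in T′, then B has depth less than d, so B^{T′} = B^T. Hence the enlarged Λ supports T′, and we continue with T′.

**Termination and size.** Let tᵢ be the number of classes of depth i in T. Each update leaves t₁,…,t_{d−1} unchanged and increases t_d. So the vector (t₁,…,t_r) ∈ {0,…,s}^r increases lexicographically. The number of rounds is at most

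(s+1)^r = 2^{poly(n)}.

At the end we have flowers L₁,…,L_q with

S,L₁,…,L_{i−1} ⊩ Lᵢ for every i, and S,L₁,…,L_q ⊢ G.

Applying Lemma 1(b) q times gives S ⊢ G. Lemma 5(a) then gives a natural proof of G.

Each Lᵢ is generated only once, and later rounds merely copy it. Thus the numbers of steps in the rounds add up. There are 2^{poly(n)} steps in total, and every intermediate bouquet has size 2^{poly(n)}. Renaming classes can be compared within this time by trying all bijections between parameters, and all other operations are explicit. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

We adapt Hrubeš's lower bound for intuitionistic logic [10], using the slash method and the colouring tautologies as in Jeřábek [13, 15]. Quantified cuts play the role of the substitution rule in [13].

Let k = ⌈√N⌉−1, so that k² < N. We use two published results.

- **Hrubeš–Pudlák** [11], as stated in [15, §2]. Consider monotone circuits whose inputs are the edge variables of a graph on N vertices. Any such circuit that outputs 0 on all k-colourable graphs, and 1 on all graphs with k-colourable complement, has size 2^{Ω(N^{1/8})}.
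- **Buss** [6]. The propositional pigeonhole principle has classical Frege proofs of polynomial size. By Glivenko's translation, its contradictory clauses also have NJ refutations of polynomial size.

For i, j < N and l < k, put

Col(p,q) = ⋀ᵢ⋁_l q_{il} ∧ ⋀_{i<j, l} ¬(q_{il} ∧ q_{jl} ∧ p_{ij}),

H_N = ⋀_{i<j}(p_{ij} ∨ p′_{ij}) ⊃ (¬Col(p,q) ∨ ¬Col(p′,q′)).

All predicates here are nullary. With a unary predicate P and distinct free variables a and b, let

G_N = ((P(a) ∧ ¬P(b)) ⊃ H_N)♭.

### Short proofs in the full calculus

By Lemma 3(b), we may reason in NJ under the hypotheses P(a) and ¬P(b). Write B(v) for P(v)∨¬P(v), and ∃^B v Q for ∃v(B(v)∧Q).

Let Q be built from atoms P(y) by ∧, ∨, ¬ and ∃^B, with free variables y₁,…,y_t. We claim that

∀y₁…∀y_t (B(y₁)∧…∧B(y_t) ⊃ Q∨¬Q)  (3)

has a proof of polynomial size. Use induction on Q. The propositional cases are routine.

For Q = ∃^B v Q₀, prove (3) for Q₀ once, take it as a hypothesis, and instantiate it at v = a and v = b. If Q₀(a) or Q₀(b) holds, then Q holds. Otherwise ¬Q holds. Indeed, B(v) makes P(v) equivalent to P(a) or to P(b), so replacement of equivalents turns Q₀(v) into Q₀(a) or Q₀(b). Each induction step adds polynomial size, which proves the claim.

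Now assume the antecedent of H_N. For each pair e = ij, the witnesses a and b give

∃^B x_e ((P(x_e) ⊃ p_e) ∧ (¬P(x_e) ⊃ p′_e)).

Eliminate these existential quantifiers one after another. Let D = ∃^B v Col(P(x),P(v)), where v is the tuple of the v_{il} and P is applied componentwise. By (3), D∨¬D holds.

Suppose ¬D, and assume Col(p,q). Then Col(P(x),q) holds. For each i and l we have ¬¬∃^B v_{il}(P(v_{il}) ↔ q_{il}). Since our goal is ⊥, we may introduce these witnesses one after another. They prove D, a contradiction. Hence ¬Col(p,q).

Suppose D, take its witnesses v, and assume Col(p′,q′). Then both Col(P(x),P(v)) and Col(¬P(x),q′) hold. Put pigeon i in hole (l,l′) when P(v_{il})∧q′_{il′}. Every pigeon has a hole. If pigeons i < j share a hole, then ¬P(x_{ij}) and ¬¬P(x_{ij}) both hold. Since k² < N, Buss's proof gives a contradiction. Hence ¬Col(p′,q′).

The whole proof has size poly(N).

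### Natural proofs are long

G_N has no binders, and natural rules cannot create any. Take a natural proof of size s. Apply Lemma 3(a), and replace P(a) by ⊤ and P(b) by ⊥. This yields a propositional NJ derivation π, of size poly(s), of

{p_e ∨ p′_e}_e ⇒ ¬Col(p,q) ∨ ¬Col(p′,q′).

Let X be a set of atoms containing p_e or p′_e for each e. Let cl(X) be the least set that contains X and all the p_e∨p′_e, and contains A whenever it contains Γ for a sequent Γ ⇒ A of π. Every member of cl(X) is a classical consequence of X.

Define a version |A of Kleene's slash, writing ‖A for "|A and A ∈ cl(X)":

- an atom is slashed iff it lies in cl(X); ⊤ is slashed and ⊥ is not;
- |(A∧B) iff |A and |B;
- |(A∨B) iff ‖A or ‖B;
- |(A⊃B) iff ‖A implies |B.

For each sequent Γ ⇒ A of π, if ‖ holds of every member of Γ, then ‖A. This follows by induction on π: membership in cl(X) comes from closure, and |A comes from the clause for the connective introduced or eliminated. The hypotheses p_e∨p′_e satisfy ‖. So cl(X) contains ¬Col(p,q) or ¬Col(p′,q′).

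For a graph with edge set E, let X_E consist of the p_e with e ∈ E and all the p′_e. Put f(E) = 1 iff ¬Col(p,q) ∈ cl(X_E). Iterating the closure rules computes f by a monotone circuit of size poly(s).

If E is k-colourable, then X_E is consistent with Col(p,q), so f(E) = 0.

If the complement of E is k-colourable, take X = {p_e : e ∈ E} ∪ {p′_e : e ∉ E}. This set is consistent with Col(p′,q′). Therefore ¬Col(p,q) ∈ cl(X) ⊆ cl(X_E), and f(E) = 1.

The Hrubeš–Pudlák bound now gives s ≥ 2^{Ω(N^{1/8})}. ∎

## 7. Proof of Theorem 3

Let G be rich. Then **0** is legal, and so is every atom over the predicates of G. The left rule gives **0** ⊢ Φ for every Φ.

Choose a pattern (▷ Δ) having a petal with a binder. Under the hypotheses **0** and (▷ Δ), copy (▷ Δ) and erase the bouquets in all its petals. Use ipet to add two empty petals, and a petal z·∅ if there is none yet. Copy **0** into all the remaining petals. This generates a trivial flower

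η = (▷ ε; ε; z·∅; J),

where every petal of J has bouquet **0**.

By Lemma 4, for a common j = O(|G|), the bouquet G generates W^jβ, W^jη, W^j⟨**0**⟩ and each W^j⟨p(u)⟩, by derivations of polynomial size. Here p ranges over the predicates of G, and u is a tuple of distinct parameters. Let

S′ = {β, η, ⟨**0**⟩} ∪ {∀u W^j⟨p(u)⟩ : p occurs in G},

where ∀u denotes nested single binders. Exactly as in Lemma 5(a), a derivation of S′ ⊢ G yields a natural proof of G, now with polynomial overhead.

Define A♮ like A♭, with three changes:

- p(t)♮ = W^{j+k+1}p(t), where k is the arity of p;
- (A∨B)♮ = (▷ A♮; B♮; z·**0**; J);
- (∃zA)♮ = (▷ **0**; **0**; z·A♮; J).

For every formula A over the predicates of G, we have S′,**0** ⊩ A♮ by a derivation of polynomial size. For an atom, Lemma 1(f) generates W^{j+k}⟨p(t)⟩. Lemma 2 then turns ⟨p(t)⟩ into Wp(t), since **0** ⊢ p(t). For a compound formula, juxtapose, copy **0**, β or η, or create (▷ ε), and fill the gardens by induction.

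Consequently, if Γ ⊇ S′ and Γ ⊢ A♮, then Lemma 2 applied to a copy of ⟨**0**⟩ gives Γ ⊩ WA♮. By Lemma 1(b,e), cut on *every* A♮ is available at polynomial cost.

Take an NJ proof of ⌊G⌋, and replace atoms whose predicates do not occur in G by ⊤. Translate it as in Lemma 3(b), using ♮ and the cut just obtained in place of grow. In left rules, the cases for the extra petals are closed by **0**. This gives S′ ⊢ ⌊G⌋♮ in polynomial time.

Finally, ⌊φ⌋♮ ⊢ φ and φ ⊢ ⌊φ⌋♮ hold for each flower φ occurring in G. Use the simultaneous induction of Lemma 6, with the right and left rules of Lemma 1. Each direction uses one induction hypothesis for each immediate subflower, once, so the derivations have polynomial size. A last cut gives S′ ⊢ G. ∎

**Corollary.** Every flower proof can be converted in polynomial time into one whose only cultural step is its first. That step inserts a trivial flower depending only on the predicate symbols of the goal.

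*Proof.* Let p₁,…,p_t be these symbols, and let u₁,…,u_t be disjoint tuples of distinct variables. Grow the flower

(u₁,…,u_t · p₁(u₁),…,p_t(u_t), **0**, (▷ z·∅) ▷ ε).

The resulting bouquet is rich, and epet followed by the original proof proves it. Apply Theorem 3. ∎

By Theorem 2, removing this one remaining step can cost an exponential. By Theorem 1, it never costs more.
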